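\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\smallskip\par\nopagebreak}

\title{A criterion for rainbow embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any graph on $n$ vertices. We characterise, up to the deletion of $o(n)$ edges at each vertex, the bounded degree spanning graphs $H$ that have a rainbow copy under every $o(n)$-bounded edge colouring of $G$. There is only one obstruction: a small vertex set that contains two neighbours of some vertex in every copy of $H$. It follows that, for every bounded degree graph, the minimum degree thresholds for properly coloured, rainbow and conflict-free copies agree asymptotically. The main tool is a blow-up lemma for hypergraphs in which any sparse family of configurations may be forbidden. Its graph case answers a question of Glock and Joos.
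\end{abstract}

\maketitle

\section{Introduction}

An edge colouring is \emph{$k$-bounded} if no colour is used more than $k$ times, and a subgraph is \emph{rainbow} if no colour is repeated on it. Erd\H{o}s and Spencer~\cite{ES} found rainbow perfect matchings in $\mu n$-bounded colourings of $K_{n,n}$, where $\mu>0$ is a constant. The analogous statement for $K_n$ was proved for Hamilton cycles by Albert, Frieze and Reed~\cite{AFR}, and for all bounded degree graphs by B\"ottcher, Kohayakawa and Procacci~\cite{BKP}. The last proof applies the local lemma to a random bijection, in the framework of Lu and Sz\'ekely~\cite{LS}.

Less is known when the host graph is not complete. Under minimum degree conditions, perfect matchings were treated by Coulson and Perarnau~\cite{CP}, and factors by Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY}. Glock and Joos~\cite{GJ} proved a rainbow version of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} and derived a rainbow bandwidth theorem from it; see also~\cite{EGJ}. A separate line of work restricts only pairs of adjacent edges (see e.g.~\cite{HLWY,KLS}). Each of these results needs some structure, either in the host or in the graph to be embedded.

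The question behind~\cite{GJ} makes no such assumption: for a dense graph $G$ with a $\mu n$-bounded colouring and a spanning graph $H$ of bounded degree, when is there a rainbow copy of $H$ in $G$? We give an asymptotic criterion for this to happen under all such colourings. It applies to all $G$ and $H$, and it does not mention colours.

\subsection{The criterion}

A \emph{conflict system} on $G$ is a set of pairs of edges. It is \emph{$k$-bounded} if no edge lies in more than $k$ pairs, and an embedding is \emph{conflict-free} if its image contains none of the pairs. Rainbow embeddings are the special case where edges of equal colour conflict.

We say that a copy of $H$ \emph{scatters} a set $W\In V(G)$ if, in this copy, no vertex has two neighbours in $W$. Suppose that $W$ is independent in $G$. Give each edge $uw$ with $u\in W$ the colour $w$, and give every other edge a colour of its own. We call this the \emph{star colouring} of $W$. It is $\max\{|W|,1\}$-bounded, and a copy of $H$ is rainbow if and only if it is properly coloured, if and only if it scatters $W$.

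Our main result says that, once a few edges have been deleted, one star colouring is harder than all sparse conflict systems.

\begin{theorem}\label{thm:main}
For all $\Delta\in\mathbb N$ and $\zeta>0$ there are $\mu>0$ and $n_0$ with the following property. Every graph $G$ on $n\ge n_0$ vertices has a subgraph $F$ with $\Delta(F)\le\zeta n$ and a set $W$ of at most $\zeta n$ vertices, independent in $G-F$, for which the next statement holds.

Let $H$ be a graph on $n$ vertices with $\Delta(H)\le\Delta$, and suppose that some copy of $H$ in $G-F$ scatters $W$. Then, for every $\mu n$-bounded conflict system on $G$, there are at least $\mu^n n!$ conflict-free embeddings of $H$ into $G$.
\end{theorem}

Note that $G$ is arbitrary, that $H$ may be an expander, and that $F$ and $W$ depend neither on $H$ nor on the conflicts.

A colouring is \emph{locally $k$-bounded} if every colour class has maximum degree at most $k$. For graphs $G,H$ on $n$ vertices, consider the following statements.
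\begin{enumerate}[label=(\alph*)$_\zeta$]
\item Every set of at most $\zeta n$ vertices is scattered by some copy of $H$ in $G$.
\item Every locally $\zeta n$-bounded colouring of $G$ has a properly coloured copy of $H$.
\item Every $\zeta n$-bounded colouring of $G$ has a rainbow copy of $H$.
\item Every $\zeta n$-bounded conflict system on $G$ has a conflict-free copy of $H$.
\end{enumerate}

\begin{cor}\label{cor:equiv}
For all $\Delta$ and $\zeta>0$ there are $\mu>0$ and $n_0$ such that the following holds whenever $n\ge n_0$ and $\Delta(H)\le\Delta$. If one of {\rm(a)}$_\zeta$--{\rm(d)}$_\zeta$ holds for every graph $G-F$ with $\Delta(F)\le\zeta n$, then all of {\rm(a)}$_\mu$--{\rm(d)}$_\mu$ hold for $G$.

In particular, if minimum degree $\delta n$ forces one of {\rm(a)}$_\zeta$--{\rm(d)}$_\zeta$, then minimum degree $(\delta+\zeta)n$ forces all of {\rm(a)}$_\mu$--{\rm(d)}$_\mu$.
\end{cor}

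So the local problem (b) and the global problems (c) and (d) have the same asymptotic threshold, even when its value is unknown. A theorem about one of them transfers to the others without any inspection of its proof.

\subsection{Conflict-free blow-up lemma}

Glock and Joos~\cite[Section~7]{GJ} asked whether there is a blow-up lemma for general $\mu n$-bounded conflict systems. We need such a lemma for Theorem~\ref{thm:main}, and we prove it for hypergraphs of every uniformity. Here is a special case.

Call a $k$-graph $G$ on $V$ \emph{$(\eps,d)$-quasirandom} if the average of $(\one_G-d)h_1\cdots h_k$ over $V^k$ is at most $\eps$ in absolute value whenever each $h_i\colon V^k\to[0,1]$ ignores the $i$th coordinate. A conflict system on $G$ is \emph{$\mu$-sparse} if every edge $e$ conflicts with at most $\mu n^{k-1}$ edges, and with at most $\mu n^{k-j}$ edges that meet $e$ in exactly $j$ vertices, for each $j\in[k-1]$.

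\begin{lemma}[Conflict-free blow-up lemma, simplified]\label{lem:simple}
For all $k\ge2$, $\Delta$ and $d>0$ there are $\eps,\mu>0$ and $n_0$ with the following property. Let $G$ be a $k$-graph on $n\ge n_0$ vertices such that $G$ and the links of all its vertices are $(\eps,d)$-quasirandom. Then, for every $\mu$-sparse conflict system, $G$ contains a conflict-free copy of every $k$-graph on $n$ vertices with maximum degree at most $\Delta$.
\end{lemma}

The full version, Lemma~\ref{lem:blowup}, works in regular complexes with marked edges, which is the setting of Keevash's hypergraph blow-up lemma~\cite{K}. It allows us to forbid arbitrary partial embeddings of bounded size. Up to a constant factor, its condition on them is the one that the local lemma imposes when the host is complete.

\subsection{Further applications and related results}

In Section~\ref{sec:apps} we deduce, in a few lines each, conflict-free counting versions of the bandwidth theorem, of the Sauer--Spencer theorem, and of the minimum degree theorem for factors.

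The embedding in Lemma~\ref{lem:blowup} is random and $O(1/n)$-vertex-spread. For graphs without conflicts, spread blow-up lemmas are due to Nenadov and Pham~\cite{NP} and to Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN}.

\section{Proof overview}

We begin with the blow-up lemma. As observed in~\cite{GJ}, a random bijection $u\colon V(H)\to V(G)$ is far from being an embedding, while a random embedding lacks the symmetry that the local lemma needs. We keep the random bijection and correct it locally. We split $V(H)$ into blocks of large constant size, and look for an embedding that maps each block $B$ onto $u(B)$. Every vertex then has only boundedly many possible images, so conflicts can be excluded by conditions on $u$ alone. Random parts of constant size were used earlier by Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} to construct spread measures. There a part receives a connected piece of $H$, whereas the vertices of our blocks are far apart.

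The correction is made in boundedly many rounds of perfect matchings, as in the proof of the blow-up lemma by R\"odl and Ruci\'nski~\cite{RR}. We choose the matchings so that, near each vertex, the outcome resembles a random greedy homomorphism. The blocks form no short cycles, which makes the candidate sets within a block independent. A block therefore fails with a probability that is superpolynomially small in its size, and its failure depends on polynomially many values of $u$. One application of the local lemma then excludes failures and conflicts together.

For Theorem~\ref{thm:main}, the given copy of $H$ assigns the vertices of $H$ to the parts of a regular partition of $G$, and we embed $H$ afresh along this assignment. However, a few vertices of each part may have too few neighbours in the parts where they need them. We cannot remove these vertices beforehand, because they depend on the copy. Instead we reserve a small set of buffer vertices and give each of them boundedly many partners along an expander. We delete edges at each buffer so that every one of its partners can take over its role, whatever that role turns out to be. By expansion, every small set of vertices can then be moved to buffers. Two nested partitions ensure that the neighbours of the exceptional vertices do not crowd any part.

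\section{Notation}

For vertex sets $A,B$ of a graph, $e(A,B)$ counts the adjacent pairs in $A\times B$. We put $d(A,B)=e(A,B)/|A||B|$ and $d(v,B)=d(\{v\},B)$. The term \emph{$\eps$-regular pair} has its usual meaning. A pair $(P,Q)$ is \emph{$\eps$-uniform} if $e(A,B)=d(P,Q)|A||B|\pm\eps|P||Q|$ for all $A\In P$ and $B\In Q$. Every $\eps$-regular pair is $\eps$-uniform. Constants in a hierarchy $a\ll b$ are chosen from right to left.

We use the inequalities of Hoeffding~\cite{H} and McDiarmid~\cite{M} in the following form. A function of $m$ independent variables, each of which affects it by at most $c$, deviates from its mean by $\lambda$ or more with probability at most $2\exp(-2\lambda^2/c^2m)$. For sums, the same bound holds under sampling without replacement.

Let $X$ and $V$ be disjoint sets with partitions $(X_i)$ and $(V_i)$ such that $|X_i|=|V_i|$. Write $V_x=V_i$ for $x\in X_i$. A \emph{pattern} is an injection $\psi$ from a non-empty subset of $X$ to $V$ with $\psi(x)\in V_x$ for all $x$. Its \emph{size} $|\psi|$ is the size of its domain, and it \emph{involves} the elements of its domain and its image. Given $n$, a family $\cP$ of patterns is \emph{$\mu$-sparse} if
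\[
\sum_{\psi\in\cP\text{ involving }z}n^{-|\psi|}\le\mu\qquad\text{for every }z\in X\cup V.
\]

\section{Random bijections}

We need a form of the local lemma for random bijections~\cite{ES,LS} that allows auxiliary randomness and, as in~\cite{HSS}, controls the resulting distribution. The argument is standard.

For $x\in X$, let $u_x\in V_x$ and $\xi_x\in[0,1]$ be uniform, with all these variables independent. Put $\omega_x=(u_x,\xi_x)$. We write $\pr$ for this product measure, and $\pr_0$ for $\pr$ conditioned on $u$ being a bijection.

\begin{lemma}\label{lem:LLL}
Suppose $|V_i|\ge\ell^2$ for all $i$. Consider finitely many events $E$, each determined by $(\omega_x)_{x\in S(E)}$ for a set $S(E)$ with $1\le|S(E)|\le\ell$. Assume that for all $i$, all $x\in X_i$ and all $v\in V_i$,
\begin{equation}\label{eq:LLL}
\sum_{E\colon x\in S(E)}\pr[E]\le\frac1{16\ell}
\qquad\text{and}\qquad
\frac1{|V_i|}\sum_{z\in X_i}\ \sum_{E\colon z\in S(E)}\pr[E\mid u_z=v]\le\frac1{16\ell}.
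\end{equation}
Then with positive probability under $\pr_0$ none of the events occurs. Conditioning on this multiplies the probability of any event determined by $(u_x)_{x\in S}$ by at most $2^{|S|/\ell}$.
\end{lemma}

\begin{proof}
Call an event \emph{elementary} if it says that $u$ extends a pattern $\psi$ and that the values of $\xi$ on the domain of $\psi$ lie in a given set. Under $\pr_0$, split each $E$ into elementary events with domain $S(E)$, and call these the \emph{pieces}. A piece is at most twice as likely under $\pr_0$ as under $\pr$. By~\eqref{eq:LLL}, the pieces involving a given element of $X\cup V$ have total $\pr_0$-probability at most $1/8\ell$.

For a family $\cQ$ of pieces, let $\overline\cQ$ be the event that none occurs. We show by induction on $|\cQ|$ that $\pr_0[\overline\cQ]>0$ and that $\pr_0[A\mid\overline\cQ]\le2^{|\psi|/\ell}\pr_0[A]$ for every elementary event $A$ with pattern $\psi$. This implies the lemma. Positivity follows from the inequality for smaller families.

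Let $\cQ_1$ consist of the pieces in $\cQ$ that involve an element involved in $\psi$, and let $\cQ_2=\cQ\sm\cQ_1$. For any pattern $\psi'$ with the same domain as $\psi$, take a class-preserving permutation $\pi$ of $V$ with $\pi\circ\psi=\psi'$ that maps $\im\psi'\sm\im\psi$ into $\im\psi$ and fixes everything outside the two images. If $u$ extends $\psi$ and $(u,\xi)\in\overline{\cQ_2}$, then $(\pi\circ u,\xi)\in\overline{\cQ_2}$, because outside the domain of $\psi$ all new values lie in $\im\psi$. Hence, given $\overline{\cQ_2}$, the pattern $\psi$ is a least likely one on its domain. The values of $\xi$ on this domain are independent of $u$ and $\overline{\cQ_2}$, so $\pr_0[A\mid\overline{\cQ_2}]\le\pr_0[A]$. Finally, by induction and since $1-a\ge4^{-a}$ for $a\in[0,1/2]$,
\[
\pr_0[\overline{\cQ_1}\mid\overline{\cQ_2}]\ge\prod_{E\in\cQ_1}(1-2\pr_0[E])\ge4^{-4|\psi|/8\ell}=2^{-|\psi|/\ell}.\qedhere
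\]
\end{proof}

\section{Proof of the conflict-free blow-up lemma}

A \emph{complex} $H$ on $X$ is a family of subsets of $X$ of size at least two, called \emph{edges}, that is closed under taking subsets of size at least two. Neighbours, distances, proper colourings and $\Delta(H)$ refer to the graph formed by the edges of size two. We write $H[S]$ for the complex induced on $S$.

A \emph{blow-up instance} consists of a complex $H$ on $X$, partitions $(X_i)$ and $(V_i)$ as above, and
\begin{itemize}
\item a set $A_x\In V_x$ for each $x\in X$;
\item for each edge $e$, sets $G_e,M_e\In A_e$ and a number $d_e\in(0,1]$, where $A_S=\prod_{x\in S}A_x$.
\end{itemize}
We call $x$ \emph{restricted} if $A_x\ne V_x$, and we call the elements of $M_e$ \emph{marked}. An \emph{embedding} is a bijection $\phi\colon X\to V$ with $\phi(x)\in A_x$ for all $x$ and $\phi|_e\in G_e\sm M_e$ for all $e$.

Put $g_e=\one_{G_e}/d_e$, and $g_J=\prod_{e\in J}g_e$ for a set $J$ of edges. In the following conditions, expectations are over a uniform $\psi\in A_e$.
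\begin{enumerate}[label=(R\arabic*)]
\item We have $d_e\ge d$ and $|A_x|\ge d|V_x|$ for all $e$ and $x$, and each $X_i$ has at most $\eps|X_i|$ restricted vertices.
\item For every edge $e$ and all functions $h_y\colon A_e\to[0,1]$, $y\in e$, such that $h_y$ ignores the coordinate $y$,
\[
\Bigl|\E\Bigl[(\one_{G_e}-d_e)\prod_{f\in H[e]\sm\{e\}}\one_{G_f}\prod_{y\in e}h_y\Bigr]\Bigr|\le\eps .
\]
\item For every edge $e$ we have $\E[\one_{M_e}g_{H[e]}]\le\theta$.
\end{enumerate}
Let $x$ be unrestricted and $v\in V_x$. Write $\psi^{x\to v}$ for $\psi$ with the value at $x$ set, or reset, to $v$. We say that $v$ is \emph{typical} for $x$ if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item For every $e\ni x$, (R2) holds with $h_x=1$ and the coordinate $x$ fixed to $v$.
\item For every $e\ni x$, (R3) holds with the coordinate $x$ fixed to $v$.
\item For every edge $e$ and every $U\In e$,
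\[
\E\Bigl[\one_{M_e}(\psi)\,g_{H[e]}(\psi)\prod_{f\in H\colon x\in f\In U\cup\{x\}}g_f(\psi^{x\to v})\Bigr]\le\theta .
\]
\end{enumerate}
The instance is \emph{$(\eps,d,\theta)$-super-regular} if (R1)--(R3) hold and every $v\in V_i$ is typical for at least half of the vertices of $X_i$.

This definition is modelled on that of~\cite{K}. Condition (T1) says that the link of $v$ is regular, and (T2) and (T3) say that marked edges do not accumulate around $v$. For graphs without marked edges, typicality just means that $v$ has the expected degree into $A_y$ for each neighbour $y$ of $x$.

\begin{lemma}[Conflict-free blow-up lemma]\label{lem:blowup}
Let $1/n\ll\mu\ll\alpha,1/\ell,\eps$, let $\eps\ll d,\theta$, and let $\theta\ll1/\Delta$. Consider an $(\eps,d,\theta)$-super-regular blow-up instance with $\Delta(H)\le\Delta$, $|X|\le n$ and $|X_i|\ge\alpha n$ for all $i$. Let $\cP$ be a $\mu$-sparse family of patterns of size at most $\ell$. Then there is a random embedding $\phi$ that never extends a member of $\cP$, and that extends any given pattern $\psi$ with probability at most $(\mu n)^{-|\psi|}$.
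\end{lemma}

Observe that $\theta$ does not depend on $d$, as is needed after an application of hypergraph regularity (see~\cite{K}). Also, $\eps$ does not depend on the number of classes, and there is no degree condition on a reduced graph.

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
Use one class, the complex generated by the given $k$-graph $H$, and no restricted vertices or marked edges. For $|e|=k$, let $G_e$ consist of the ordered edges of $G$ and put $d_e=d$. For $|e|<k$, put $G_e=A_e$ and $d_e=1$. This instance is super-regular.

Forbid the patterns that map the union of two edges of $H$ onto two conflicting edges. For $j\ge1$, the $k$-graph $H$ has $O(n)$ pairs of edges meeting in $j$ vertices, and $G$ has $O(\mu n^{2k-j})$ such conflicting pairs. For $j=0$ these numbers are $O(n^2)$ and $O(\mu n^{2k-1})$. Each of the four bounds drops by a factor $n$ if the pair has to contain a given vertex. So the forbidden family is $O(\mu)$-sparse, and Lemma~\ref{lem:blowup} applies.
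\end{proof}

For the rest of this section, fix an instance as in Lemma~\ref{lem:blowup}. Choose further constants with
\[
\mu\ll1/L\ll\eps,\alpha,1/\ell,\qquad \eps\ll\gamma\ll d,\theta,\qquad \theta\ll1/K\ll\beta\ll1/s\ll1/\Delta,
\]
where $L$ is an integer, and put $p=d^{2^\Delta}$, $\Lambda=2/pd$ and $q=\eul^{-\sqrt L}$. \emph{Bounded} means bounded in terms of $\Delta$. We write $o(1)$ for a term that tends to zero with $\eps$ when $\gamma,d,\theta,K,\beta,s,\Delta$ are fixed.

\subsection{The greedy process}

An \emph{expansion} is a complex $J$ of bounded order with a map to $X$ that sends every edge bijectively onto an edge of $H$. Its vertices and edges inherit $A_x$, $G_e$ and $d_e$ from their images. We may designate one vertex $x$ of $J$ as the \emph{root}, together with a vertex $v$ that is typical for its image. Let $\E^*$ be the uniform average over $A_{V(J)}$, where the root, if there is one, is fixed to $v$.

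\begin{prop}\label{prop:count}
Let $J$ be an expansion, let $I\In V(J)$ contain the root if there is one, and let $h\colon A_I\to[0,1]$. Then $\E^*[hg_J]=\E^*[hg_{J[I]}]\pm\sqrt\eps$.
\end{prop}

\begin{proof}
Write $f^-$ for an edge $f$ with the root removed. We replace the factors $g_f$ with $f\notin J[I]$ by $1$, one at a time, in non-increasing order of $|f^-|$. In case of a tie, edges containing the root come first.

When $f$ is treated, the factors of all edges inside $f$ are still present. Every other remaining factor, including $h$, ignores a coordinate in $f^-$. Fix the coordinates outside $f$, and apply (T1) if $f$ contains the root and (R2) otherwise. This shows that the step changes the average by at most $\eps d^{-|J|}$.
\end{proof}

Let $\chi\colon X\to[\Delta+1]$ be a proper colouring of $H$. The \emph{parents} of a vertex are its neighbours of smaller colour. A set is \emph{closed} if it contains the parents of all its members. Let $E_y$ be the set of edges in which $y$ has the largest colour, and let $p_y=\prod_{e\in E_y}d_e\ge p$.

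The \emph{greedy process} builds a random map $\psi\in A_X$, not necessarily injective, treating every vertex after its parents. When $y$ is treated, let $C_y^0$ be the set of $w\in A_y$ such that $\psi^{y\to w}|_e\in G_e$ for all $e\in E_y$. We say that $y$ is \emph{irregular} if $|C_y^0|\ne(1\pm\eps^{1/8})p_y|A_y|$. Put $C_y=A_y$ in this case, and $C_y=C_y^0$ otherwise. Then choose $\psi(y)$ uniformly from $C_y$. Note that always $|C_y|\ge|V_y|/\Lambda$.

The \emph{hazards} are the events `$y$ is irregular' and `$\psi|_e\in M_e$'. The \emph{cone} of a hazard is the smallest closed set containing $y$ or $e$, respectively. Any two vertices of a cone have distance at most $2\Delta+1$, so every vertex lies in the cones of at most $s$ hazards. For a hazard $Y$ and a closed set $U$, we write $\pr[Y\mid\psi_U]$ for the probability of $Y$ when the process is continued from the values $\psi_U$ on $U$.

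\begin{lemma}\label{lem:greedy}
The greedy process has the following properties.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item Every hazard has probability at most $2\theta$.
\item If $x$ is unrestricted and $Z\In V_x$, then $\E\bigl|\,|C_x\cap Z|/|C_x|-|Z|/|V_x|\,\bigr|=o(1)$.
\item Let $v$ be typical for $x$. Then $\pr[\psi(x)=v]\ge1/(2|V_x|)$. Moreover, for every hazard $Y$ and every closed subset $U$ of its cone, $\E\bigl[\,\pr[Y\mid\psi_U]\bigm|\psi(x)=v\bigr]\le2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process can be run on any expansion $J$, with the inherited colouring. Let $\rho$ be the density of its outcome with respect to the uniform measure on $A_{V(J)}$. We first show that, with or without a root,
\begin{equation}\label{eq:density}
\E^*[\rho\,\one_{\text{some vertex is irregular}}]=o(1)\qquad\text{and}\qquad\E^*|\rho-g_J|=o(1).
\end{equation}
Order $V(J)$ by colour, and let $J_y$ be the complex induced on the vertices before $y$. Let $Z\In A_y$, and assume that $Z=A_y$ if there is a root. Expand the square below and apply Proposition~\ref{prop:count} to $J_y$ with two, one and no copies of $y$ added. This gives
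\begin{equation}\label{eq:variance}
\E^*\Bigl[\Bigl(\frac{|C_y^0\cap Z|}{p_y|A_y|}-\frac{|Z|}{|A_y|}\Bigr)^2g_{J_y}\Bigr]\le4\sqrt\eps .
\end{equation}
(If the root does not precede $y$, it plays no role here.) In particular, $\E^*[\one_{y\text{ irregular}}\,g_{J_y}]\le4\eps^{1/4}$.

Both $\rho$ and $g_J$ are at most $(2/p)^{|V(J)|}$. If $y$ is the first irregular vertex, both vanish unless $g_{J_y}\ge1$. So maps with an irregular vertex contribute $o(1)$ to $\E^*[\rho+g_J]$. On all other maps, $\rho=(1+o(1))g_J$. This proves~\eqref{eq:density}.

Now (G1) follows from~\eqref{eq:density}, Proposition~\ref{prop:count} with $I=e$, and (R3). Property (G2) follows from~\eqref{eq:density} and~\eqref{eq:variance}.

For (G3), let $S$ be the smallest closed set containing $x$ and the cone of $Y$. Let $J$ consist of two copies of $H[S]$ glued along $U$, rooted at the first copy of $x$. As $U$ is closed, the process on $J$ produces two runs of the process on $S$ that are independent given their common values on $U$. By~\eqref{eq:density} and Proposition~\ref{prop:count},
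\[
|V_x|\,\pr[\psi(x)=v]=\E^*\rho=1+o(1).
\]
The conditional expectation in (G3) equals $\E^*[\rho\one_{Y'}]/\E^*\rho$, where $Y'$ is the event $Y$ in the second copy. If $Y$ says that a vertex is irregular, this is $o(1)$ by~\eqref{eq:density}.

Otherwise $Y$ concerns an edge $e$. Let $I$ consist of the root and the second copy of $e$. Then $\E^*[\rho\one_{Y'}]=\E^*[\one_{Y'}g_{J[I]}]+o(1)$, and the last average is at most $\theta$. Indeed, if $x\in U\cap e$, this is (T2). If $x\in U\sm e$, it is (T3) for the subset $e$. If $x\notin U$, it is (T3) for the subset $e\cap U$.
\end{proof}

\subsection{Split into blocks}

Let $D$ be the graph on $X$ that joins vertices at distance at most $2\Delta+1$ in $H$. Its maximum degree is at most some bounded $\Delta'$. Given proper colourings $\chi\colon X\to[\Delta+1]$ of $H$ and $\chi'\colon X\to[\Delta'+1]$ of $D$, define the \emph{round} $t(x)\in[T]$ as the position of $(\chi(x),\chi'(x))$ in lexicographic order, where $T=(\Delta+1)(\Delta'+1)$. Let $X_{i,t}$ be the set of vertices of $X_i$ in round $t$.

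We can choose the colourings so that, for all $i$ and $t$, we have $|X_{i,t}|\ge|X_i|/2T$, at most a $2\eps$-fraction of $X_{i,t}$ is restricted, and every $v\in V_i$ is typical for at least $2/5$ of $X_{i,t}$. To see this, produce the two colourings independently as follows. Give each vertex a uniformly random ordering of the colours. Go through the classes of a fixed proper colouring with boundedly many colours, and let each vertex take the first colour in its ordering that no neighbour has taken. By symmetry $t(x)$ is uniform in $[T]$, and each ordering affects boundedly many vertices. McDiarmid's inequality and a union bound give the claim. Fix such $\chi$ and $\chi'$.

We partition each $X_{i,t}$ into \emph{blocks} of size $L$ or $L+1$. A vertex $v\in V_i$ \emph{suits} a block $B\In X_i$ if it is typical for at least a third of $B$. A \emph{short cycle} is a sequence of distinct blocks $B_1,\dots,B_j$ with $1\le j\le2T$, together with distinct vertices $a_h,b_h\in B_h$ for each $h$, such that $b_h$ and $a_{h+1}$ have distance at most $3T$ in $D$ (indices modulo $j$).

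\begin{lemma}\label{lem:blocks}
The blocks can be chosen such that
\begin{enumerate}[label={\rm(B\arabic*)}]
\item there is no short cycle;
\item every block $B\In X_i$ has at most $3\eps|B|$ restricted vertices, and all but at most $q|V_i|$ vertices of $V_i$ suit $B$;
\item every $v\in V_i$ suits all but at most a $q$-fraction of the blocks in $X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prepare empty slots, grouped into blocks, and fill them using Lemma~\ref{lem:LLL} with $L+1$ in the role of $\ell$. We forbid the events that a given sequence of slots forms a short cycle, and that a given block violates (B2).

An event of the first kind with $j$ blocks has probability $O(n^{-j})$, and each slot lies in $O(n^{j-1})$ of them. An event of the second kind has probability at most $\eul^{-L^{2/3}}$, by the inequalities of Hoeffding and Markov. Both estimates remain true when the content of one slot is fixed. Hence~\eqref{eq:LLL} holds, and we obtain a random partition with (B1) and (B2).

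Suppose that $X_i$ has $N$ blocks, and let $m=\lceil qN\rceil$. By Hoeffding's inequality and the last part of Lemma~\ref{lem:LLL}, a given $v\in V_i$ suits none of $m$ given blocks with probability at most $2^{m+1}\eul^{-Lm/200}$. There are at most $(\eul/q)^m$ choices for these blocks, and $m$ is linear in $n$. A union bound gives (B3).
\end{proof}

Fix such blocks. The \emph{past} $S_x$ of $x$ is the set of vertices $y\ne x$ from which $x$ can be reached by a path in $D$ with increasing rounds. The set $S_x$ is closed and contains the parents of $x$, and $S_y\In S_x$ for $y\in S_x$. Every past has at most $s$ vertices, and every vertex lies in at most $s$ pasts.

A \emph{chain} from a block $B$ is a sequence $x_0,y_1,x_1,y_2,\dots,x_{j-1},y_j$ with $j\ge1$ such that $x_0\in B$, $y_h\in S_{x_{h-1}}$ for all $h$, and $x_h,y_h$ are distinct vertices of one block for $1\le h<j$. It \emph{ends} in the block of $y_j$. The rounds of the blocks along a chain strictly decrease.

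\begin{prop}\label{prop:tree}
Distinct chains from the same block end in distinct blocks.
\end{prop}

\begin{proof}
Take two chains that violate this and have minimum total length. If they shared an intermediate block, then their initial segments up to that block would agree by minimality, and their remaining segments would form a shorter violation. So they share only their first and last blocks.

Follow one chain forwards and the other backwards. This gives a cyclic sequence of at most $2T$ distinct blocks, with consecutive blocks linked by vertices at distance at most $T$ in $D$. If the first or the last block is entered and left at the same vertex, omit it. At least one block remains, because the chains are distinct. The result is a short cycle, contradicting (B1).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blowup}}

In Steps 1 and 2 we turn $(\omega_x)_{x\in X}$ into a partial map $\phi$. In Step 3 we analyse $\phi$ under the product measure, and in Step 4 we apply the local lemma.

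\step{1}{Safe images}

A \emph{history} of $x$ is an element of $A_{S_x}$. It determines the set $C_x$ of the greedy process. Let $Y$ be a hazard whose cone contains $x$, and let $U$ consist of the vertices of this cone with round at most $t(x)$. Then $U$ is closed, and $U\In S_x\cup\{x\}$ because cones are cliques in $D$.

Given a history of $x$, call $w\in C_x$ \emph{safe} for $x$ if, with the value $w$ at $x$,
\[
\pr[Y\mid\psi_U]\le\theta K^{t(x)+1}\qquad\text{for all such }Y.
\]
A history is \emph{safe} if it gives a safe value to every $y\in S_x$. For a safe history, the average of $\pr[Y\mid\psi_U]$ over $w\in C_x$ is at most $\theta K^{t(x)}$. This follows from the safety of the preceding vertex of the cone, or from (G1) if there is none. By Markov's inequality,
\begin{equation}\label{eq:safe}
\text{given a safe history, at most $s|C_x|/K$ vertices of $C_x$ are unsafe.}
\end{equation}
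Since $\theta K^{T+1}<1$, no hazard occurs for a map that gives every vertex a safe value. Therefore a bijection with this property is an embedding.

\step{2}{The local rule}

We treat the blocks in the order of their rounds. A block either \emph{succeeds}, and all its vertices receive safe images, or it \emph{fails}, and they receive no images.

Consider a block $B\In X_i$ and put $m=|B|$. For $x\in B$, let $\phi_x$ be the restriction to $S_x$ of the partial map built so far. If $\phi_x$ is defined on all of $S_x$, we call it \emph{complete}. It is then a safe history, and for $w\in V_i$ we put
\[
\kappa_x(w)=\frac{|V_i|}{|C_x|}\one_{w\in C_x},\qquad \sigma_x(w)=\kappa_x(w)\one_{w\text{ is safe for }x}.
\]
Otherwise put $\kappa_x\equiv1$ and $\sigma_x\equiv0$. In both cases $0\le\sigma_x\le\kappa_x\le\Lambda$, and $\kappa_x$ has average $1$.

Call $w\in V_i$ \emph{heavy} for $B$ if $\sum_{x\in B}\E\kappa_x(w)>2m$, where the expectation refers to the product measure. The set of heavy vertices is not random. For $x,z\in B$, write $\kappa_{xz}=\kappa_x(u_z)$ and $\sigma_{xz}=\sigma_x(u_z)$, and let $\eta=\beta/100$. The block succeeds if
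\begin{enumerate}[label=(S\arabic*)]
\item $\sum_{x,x'}\bigl|\sum_z(\kappa_{xz}-1)(\kappa_{x'z}-1)\bigr|\le\gamma^6m^3$;
\item for every $x$, we have $m/2\le\sum_z\sigma_{xz}\le2m$ and $\sum_z(\kappa_{xz}-\sigma_{xz})\le\eta m$;
\item for every $z$, we have $\sum_x\sigma_{xz}\ge\beta m$, and $\sum_x\kappa_{xz}\le4m$ unless $u_z$ is heavy.
\end{enumerate}

\begin{claim}\label{cl:matrix}
If {\rm(S1)--(S3)} hold, there is a doubly stochastic matrix $(w_{xz})_{x,z\in B}$ with $w_{xz}\le2\gamma^{-2}\sigma_{xz}/m$ for all $x,z$, and with $w_{xz}\ge\sigma_{xz}/8m$ whenever $u_z$ is not heavy.
\end{claim}

\begin{proof}[Proof of claim]
Start with the entries $\sigma_{xz}/8m$ in the columns where $u_z$ is not heavy, and $0$ elsewhere. By (S2) and (S3), the amounts $a_x$ and $b_z$ that are missing from the rows and columns lie in $[1/2,1]$. We supply them by a flow with capacities $\gamma^{-2}\sigma_{xz}/m$. Denote sums over sets $A,Z\In B$ by $a(A)$, $\sigma(A,Z)$ and so on. By the max-flow min-cut theorem, it suffices to show that
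\[
\gamma^{-2}\sigma(A,Z)/m\ \ge\ a(A)-b(B\sm Z)=b(Z)-a(B\sm A).
\]
The right-hand side is at most $\min\{|A|,|Z|\}$. We may assume that it is positive, so that $|B\sm Z|<2|A|$ and $|B\sm A|<2|Z|$.

If $|A|\le\gamma m$, then $\sigma(A,Z)\ge(1/2-2\gamma\Lambda)m|A|$ by (S2). If $|Z|\le\gamma m$, then $\sigma(A,Z)\ge(\beta-2\gamma\Lambda)m|Z|$ by (S3). Either bound suffices.

Now let $|A|,|Z|>\gamma m$. By (S1) and the Cauchy--Schwarz inequality, $\kappa(A',Z)=|A'||Z|\pm\gamma^3m^2$ for every $A'\In B$. If $|Z|\ge2\eta m$, then (S2) gives
\[
\sigma(A,Z)\ge|A||Z|-\gamma^3m^2-\eta m|A|\ge\gamma^2m^2 .
\]
Otherwise $|B\sm A|<4\eta m$, and (S3) gives $\sigma(A,Z)\ge\beta m|Z|-\kappa(B\sm A,Z)\ge\gamma^2m^2$.
\end{proof}

By Birkhoff's theorem, there is a random permutation $\pi$ of $B$ with $\pr[\pi(x)=z]=w_{xz}$. If $B$ succeeds, we generate $\pi$ from one of the variables $\xi_z$ with $z\in B$, and put $\phi(x)=u_{\pi(x)}$. These images are safe.

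\step{3}{Comparison with the greedy process}

Throughout this step, the $\omega_x$ are independent. For a vertex $y$, let $I_y$ record the variables $\omega_z$ in the block of $y$ and the maps $\phi_{y'}$ for the other vertices $y'$ of this block. Then $I_y$ and $\phi_y$ determine what happens to $y$.

For $y\in S_x$, the record $I_y$ depends only on the variables $\omega_z$ in those blocks in which a chain beginning with $x,y$ ends. By Proposition~\ref{prop:tree}, the records $(I_y)_{y\in S_x}$ are independent. For the same reason, for every block $B$,
\begin{equation}\label{eq:indep}
\text{the variables $\phi_x$ and $\omega_x$, for $x\in B$, are mutually independent.}
\end{equation}
For a safe history $h$ of $y$, let $\nu_y(w\mid h)$ be the probability, over $I_y$, that $y$ receives the image $w$ when $\phi_y$ is set to $h$. Then every safe history $h$ of $x$ satisfies
\begin{equation}\label{eq:product}
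\pr[\phi_x=h]=\prod_{y\in S_x}\nu_y\bigl(h(y)\bigm|h|_{S_y}\bigr).
\end{equation}
In the greedy process, the same history has probability $\prod_{y\in S_x}1/|C_y|$.

\begin{claim}\label{cl:ind}
Let $B\In X_i$ be a block in round $t$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Only an $o(1)$-fraction of $V_i$ is heavy for $B$.
\item The block $B$ fails with probability at most $L^{3t}q$. This remains true conditional on $u_z=v$, for any $z\in X$ and any $v$ that suits the block of $z$.
\item Let $x\in B$, let $h$ be a safe history of $x$, and let $w$ be safe for $x$. Then $\nu_x(w\mid h)\le2\gamma^{-2}/|C_x|$. If $w$ suits $B$ and is not heavy, then $\nu_x(w\mid h)\ge1/(16|C_x|)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
We use induction on $t$. Put $m=|B|$, and write $\langle f,f'\rangle$ for the average of $ff'$ over $V_i$. By~\eqref{eq:product} and (iii), a history is at most $(2\gamma^{-2})^s$ times as likely as in the greedy process. Hence (G2) gives
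\begin{equation}\label{eq:mix}
\E|\langle\kappa_x-1,\one_Z\rangle|=o(1)\qquad\text{for all unrestricted $x\in B$ and all $Z\In V_i$.}
\end{equation}
If $Z$ is the set of heavy vertices, then $|Z|/|V_i|\le\frac1m\sum_x\E\langle\kappa_x-1,\one_Z\rangle$. So (i) follows from~\eqref{eq:mix} and (B2).

By~\eqref{eq:indep}, we may also take for $Z$ the support of $\kappa_{x'}$, where $x'\in B\sm\{x\}$. This yields $\E|\langle\kappa_x-1,\kappa_{x'}-1\rangle|=o(1)$ for unrestricted $x$. Averaging over the sample $(u_z)_{z\in B}$ instead of $V_i$ changes this inner product by $O(\Lambda^2/\sqrt m)$ in expectation. Therefore
\begin{equation}\label{eq:S1}
\text{the left-hand side of (S1) has expectation at most $\gamma^6m^3/2$.}
\end{equation}

Next, let $v$ be typical for $x\in B$, and run the greedy process conditioned on $\psi(x)=v$. Call its outcome \emph{nice} if all vertices of $S_x\cup\{x\}$ have safe values, and the value of each $y\in S_x$ suits the block of $y$ and is not heavy for it.

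By (G3) and Markov's inequality, some value is unsafe with probability at most $2s(s+1)/K^2$. For $y\in S_x$ and $Z\In V_y$, the unconditional probability that $\psi(y)\in Z$ and $\psi(x)=v$ is at most $\Lambda^2|Z|/|V_y||V_x|$. So by (G3), (B2) and (i), the second requirement is violated with conditional probability $o(1)$. Thus the outcome is nice with conditional probability at least $1/2$. By~\eqref{eq:product} and the lower bound in (iii),
\[
\E\sigma_x(v)\ge16^{-s}|V_i|\;\pr[\psi\text{ is nice and }\psi(x)=v]\ge16^{-s}/4\ge6\beta .
\]
Consequently,
\begin{equation}\label{eq:S3}
\sum_{x\in B}\E\sigma_x(v)\ge2\beta m\qquad\text{for every $v$ that suits $B$.}
\end{equation}

Now consider the following $2m+1$ events:
\begin{itemize}
\item (S1) is violated;
\item for a given $x$, the map $\phi_x$ is complete and (S2) is violated at $x$;
\item for a given $z$, the vertex $u_z$ suits $B$ and (S3) is violated at $z$.
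\end{itemize}
Each has probability at most $q$, by~\eqref{eq:indep} and McDiarmid's inequality. For the first, use~\eqref{eq:S1} and the fact that each of the $2m$ variables $\phi_x,u_z$ affects the sum by $O(\Lambda^2m^2)$. For the second, condition on $\phi_x$ and use~\eqref{eq:safe}. For the third, condition on $u_z$ and use~\eqref{eq:S3} and the definition of heavy vertices. These bounds persist if one $\phi_x$ and one $u_z$ are fixed arbitrarily, as this shifts the relevant means only negligibly.

If $B$ fails and none of these events occurs, then some $u_z$ with $z\in B$ does not suit $B$, or some $\phi_x$ with $x\in B$ is incomplete. By (B2) and induction, the probability of failure is at most
\[
(2m+1)q+mq+msL^{3t-3}q\le L^{3t}q .
\]
The conditioning in (ii) either fixes one $u_z$ with $z\in B$ to a vertex that suits $B$, or changes the law of at most one $\phi_x$. So the same calculation applies, and (ii) follows.

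Finally,
\[
\nu_x(w\mid h)=\frac1{|V_i|}\sum_{z\in B}\E\bigl[w_{xz}\one_{B\text{ succeeds}}\bigm|u_z=w\bigr],
\]
where $\phi_x$ is set to $h$, so that $\sigma_{xz}=|V_i|/|C_x|$. If $w$ suits $B$, the calculation above shows that $B$ succeeds here with probability at least $1/2$. Both bounds in (iii) now follow from Claim~\ref{cl:matrix}.
\end{proof}

\step{4}{Applying the local lemma}

We apply Lemma~\ref{lem:LLL}, with $L^{2T}$ in the role of $\ell$, to two kinds of events.

The first kind is the failure of a block $B$. It is determined by the variables in $B$ and in the blocks where chains from $B$ end. These are at most $L^{2T}$ variables, and each variable is used by at most $L^{2T}$ such events. By Claim~\ref{cl:ind}(ii) and (B3), these events contribute at most $L^{2T}(L^{3T}+2)q$ to either sum in~\eqref{eq:LLL}.

For the second kind, take $\psi\in\cP$ and an injective choice of a vertex $z(x)$ in the block of $x$, for each $x$ in the domain of $\psi$. The event is that $u_{z(x)}=\psi(x)$ for all these $x$. Since $\cP$ is $\mu$-sparse, these events contribute at most $(L+1)^{\ell+1}\alpha^{-\ell}\mu$ to either sum.

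Thus~\eqref{eq:LLL} holds. Condition on $u$ being a bijection and on none of the events occurring. Then $\phi$ maps every block $B$ bijectively onto $u(B)$, and all its values are safe. So $\phi$ is an embedding, and it extends no member of $\cP$.

If $\phi$ extends a pattern $\psi$, then $u$ extends one of at most $(L+1)^{|\psi|}$ patterns of the same size. By Lemma~\ref{lem:LLL}, each of them has probability at most $(2\eul/\alpha n)^{|\psi|}$. The total is at most $(\mu n)^{-|\psi|}$, as required.\qed

\section{Proof of the criterion}

We use the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy.

\begin{lemma}[{\cite[Lemma~4.1]{AFKS}}]\label{lem:AFKS}
For every $r_0$ and every function $\mathcal E\colon\mathbb N_0\to(0,1)$ there is $N$ such that the following holds. Every graph on at least $N$ vertices has an equipartition into $r\ge r_0$ \emph{coarse} parts, each equipartitioned into $l$ \emph{fine} parts, where $rl\le N$, such that
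\begin{enumerate}[label={\rm(\roman*)}]
\item all but at most $\mathcal E(0)\binom r2$ pairs of coarse parts are $\mathcal E(0)$-regular;
\item within every pair of coarse parts, all but at most $\mathcal E(r)l^2$ pairs of fine parts are $\mathcal E(r)$-regular;
\item for all but at most $\mathcal E(0)\binom r2$ pairs $(P,Q)$ of coarse parts, all but at most $\mathcal E(0)l^2$ of their pairs of fine parts have density $d(P,Q)\pm\mathcal E(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\zeta\le1$. Choose constants
\[
1/n_0\ll\mu\ll\mu'\ll1/N\ll\eps_0\ll\rho\ll1/K\ll\eps\ll d\ll\zeta,1/\Delta .
\]
Steps 1 and 2 define $W$ and $F$. Steps 3 to 5 embed $H$.

\step{1}{Exceptional vertices}

Apply Lemma~\ref{lem:AFKS} with $r_0=\lceil1/\eps_0\rceil$, $\mathcal E(0)=\eps_0$ and $\mathcal E(r)=\eps_0/r$. A \emph{part} is a coarse or a fine part, and we regard the two kinds as distinct objects even if $l=1$.

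Let $u,v$ lie in different coarse parts. Parts $P\ni u$ and $Q\ni v$ \emph{describe} $uv$ if $(P,Q)$ is $\rho$-uniform and both $d(u,Q)$ and $d(v,P)$ equal $d(P,Q)\pm d$. The pair $uv$ is \emph{good} if the two fine parts describe it, and \emph{very good} if all four choices of $P$ and $Q$ do. Pairs inside a coarse part are not good.

In a $\lambda$-uniform pair, at most a $2\lambda/d$-fraction of either side violates the degree condition. By (ii), at most $\rho^4n^2/r$ ordered pairs from different coarse parts are not good.

Moreover, at most $\rho^4n^2$ ordered pairs are not very good. Indeed, let $(P,Q)$ be a pair of coarse parts that is not exceptional in (i) or (iii). All but a $2\eps_0$-fraction of its fine pairs are $\eps_0$-regular with density $d(P,Q)\pm\eps_0$. By averaging, $(P',Q)$ is $\eps_0^{1/3}$-uniform for all but a $\sqrt{2\eps_0}$-fraction of the fine parts $P'\In P$. The same holds with $P$ and $Q$ exchanged, and the bound follows.

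Let $W_1'$ be the set of vertices that lie in more than $\rho n$ pairs that are not good. Obtain $W_1$ from $W_1'$ by adding every fine part with more than a $\rho$-fraction in $W_1'$. Let $W_0'$ consist of $W_1$ and the vertices that lie in more than $\rho n$ pairs that are not very good. Obtain $W_0$ from $W_0'$ by adding every coarse part with more than a $\rho$-fraction in $W_0'$. Then $|W_1'|\le2\rho^3n/r$, and so
\begin{equation}\label{eq:W}
|W_1|\le4\rho^2n/r,\qquad |W_0'|\le2\rho^3n,\qquad |W_0|\le4\rho^2n .
\end{equation}
Put $P^\circ=P\sm W_1$ for fine parts and $P^\circ=P\sm W_0$ for coarse parts. Call $P$ \emph{active} if $P^\circ\ne\emptyset$. In this case $|P^\circ|\ge(1-\rho)|P|$.

\step{2}{Buffers, partners and the graph $F$}

There are pairwise disjoint sets $Z_P\In P^\circ$, one for each active part, such that $\zeta|P|/20\le|Z_P|\le\zeta|P|/8$ and
\begin{equation}\label{eq:Z}
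|N_G(u)\cap Z_P|\ge2d^2|P|\qquad\text{whenever }d(u,P)\ge d .
\end{equation}
To see this, label each vertex independently `coarse' with probability $\zeta/10$, `fine' with probability $\zeta/10$, and not at all otherwise. Let $Z_P$ consist of the vertices of $P^\circ$ whose label matches $P$, and apply Hoeffding's inequality. The vertices of the sets $Z_P$ are the \emph{buffers}.

Let $k=\lceil\eps^{-2}\rceil$. We give every $z\in Z_P$ at most $K$ \emph{partners} in $P^\circ$ such that
\begin{equation}\label{eq:expand}
\text{if $B\In P^\circ$ and $|B|\le\sqrt\rho\,|P|$, then at least $k|B|$ vertices of $Z_P$ have a partner in $B$.}
\end{equation}
This is the usual construction of an expander. Put $a=\lceil20/\zeta\rceil$, $j=ak$ and $m=|P^\circ|$, and take $2j$ independent uniform permutations of $P^\circ$. The probability that all images of some set of size $b\le2\sqrt\rho\,m$ lie in a set of size $jb$ is at most
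\[
\sum_{1\le b\le2\sqrt\rho\,m}\binom mb\binom m{jb}\Bigl(\frac{jb}m\Bigr)^{2jb}
\le\sum_{b\ge1}\bigl(\eul^{j+1}j^j(2\sqrt\rho)^{j-1}\bigr)^b<1 .
\]
Fix permutations for which this does not happen, and compose each with one map $P^\circ\to Z_P$ that is at most $a$-to-one. Let the partners of $z$ be its at most $2ja\le K$ preimages under the resulting maps. Then~\eqref{eq:expand} holds. Vertices that are not buffers have no partners.

Let $W$ consist of $W_0$ and all buffers, so $|W|\le\zeta n/3$. Let $W_2$ consist of $W_0\sm W_1$ and the buffers of the fine parts. Then $W$ is the disjoint union of $W_1$, $W_2$ and the buffers of the coarse parts.

The graph $G-F$ has no edges inside $W$. An edge $uv$ of $G$ with $v\notin W$ belongs to $G-F$ if and only if the relevant one of the following conditions holds.
\begin{enumerate}[label=(F\arabic*)]
\item If $u\in W_1$: the coarse part $Q$ of $v$ satisfies $d(u,Q)\ge d$.
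\item If $u\in W_2$: the pair $uv$ is good, its pair of fine parts has density at least $2d$, and $u'v$ is good for every partner $u'$ of $u$.
\item If $u\notin W_1\cup W_2$: the pair $uv$ is very good, all four of its pairs of parts have density at least $2d$, and $u'v$ is very good for every partner $u'$ of $u$.
\end{enumerate}
When $u,v\notin W$, condition (F3) is symmetric, so $F$ is well defined.

A vertex $u$ loses at most $|W|$ edges to $W$. It loses at most $(K+1)\rho n$ further edges because a pair is not good or not very good. Every other lost edge goes to a part $Q$ with $d(u,Q)<3d$, and there are at most $6dn$ such edges. Hence $\Delta(F)\le\zeta n$.

\step{3}{Assigning $H$ to the parts}

Identify $H$ with a copy in $G-F$ that scatters $W$. For $x\notin W_1$, let $P(x)$ be the fine part of $x$ if $x$ lies in $W_2$ or has an $H$-neighbour in $W_2$. Otherwise let $P(x)$ be the coarse part of $x$. Put $U_P=\{x\colon P(x)=P\}$. These sets partition $V(G)\sm W_1$, and $Z_P\In U_P\In P^\circ$ for every active part $P$, since $W$ is independent in $H$. By (F2) and (F3),
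\begin{equation}\label{eq:pairs}
\text{$(P(x),P(y))$ is $\rho$-uniform with density at least $2d$ for every edge $xy$ of $H-W_1$.}
\end{equation}
As $H$ scatters $W$, every $H$-neighbour of $W_1$ is assigned to its coarse part.

Say that a vertex $v$ can \emph{host} $x\in W$ if $d(v,P(y))\ge d$ for all $y\in N_H(x)$. By (F1), every vertex of $W_1$ can host itself. By (F2) and (F3), every partner $v$ of a buffer $z\in Z_P$ can host $z$, because $d(v,P(y))\ge d(P,P(y))-d\ge d$ for $y\in N_H(z)$.

Whether $v$ can host $x$ depends only on the \emph{type} of $v$, which is the set of parts $Q$ with $d(v,Q)\ge d$. There are at most $\tau=4^N$ types.

\step{4}{Fixing the atypical vertices}

Let $\phi_0$ be any type-preserving permutation of $W_1$. For $y\notin W_1$, put $A_y^0=U_{P(y)}\cap N_G(\phi_0(x))$ if $y$ has an $H$-neighbour $x\in W_1$, and $A_y^0=U_{P(y)}$ otherwise. By~\eqref{eq:Z}, $|A_y^0|\ge2d^2|P(y)|$.

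Say that $v\in U_P$ \emph{fits} $x\in U_P$ if
\[
d(v,A_y^0)=d(P,P(y))\pm\eps/2\qquad\text{for all }y\in N_H(x)\sm W_1 .
\]
By~\eqref{eq:pairs}, at most $2\Delta\rho|P|/\eps d^2$ vertices do not fit a given $x$. Let $B_P$ be the set of $v\in U_P$ that fit fewer than $3|U_P|/4$ vertices. Double counting gives $|B_P|\le\sqrt\rho\,|P|$. Let $B=\bigcup_PB_P$.

By~\eqref{eq:expand} and Hall's theorem, we can give every $v\in B_P$ its own $k$ buffers in $Z_P$, each having $v$ as a partner. For every $v\in B$, pick one of its buffers uniformly and independently, and let $R$ be the set of picked buffers. A given vertex is within distance two of $R$ in $H$ with probability at most $(\Delta^2+1)/k$. By McDiarmid's inequality, we can fix $R$ such that
\begin{equation}\label{eq:R}
\text{at most $\eps|U_P|/2$ vertices of each $U_P$ are within distance two of $R$ in $H$.}
\end{equation}
Extend $\phi_0$ to $R$ as follows: send each picked buffer to the vertex that picked it, and then apply any type-preserving permutation of $B$. Put $X_0=W_1\cup R\In W$. Then $\phi_0(x)$ can host $x$ for every $x\in X_0$.

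\step{5}{Applying the blow-up lemma}

We define a blow-up instance for $H-X_0$ with classes $X_P=U_P\sm R$ and $V_P=U_P\sm B$, regarded as subsets of two disjoint copies of $V(G)$. We have $|X_P|=|V_P|\ge\zeta n/50N$ for every active part.

If $y$ has an $H$-neighbour $x\in X_0$, then $x$ is unique by scattering, and we put $A_y=V_{P(y)}\cap N_G(\phi_0(x))$. Otherwise we put $A_y=V_{P(y)}$. For an edge $xy$, let $G_{xy}$ consist of the adjacent pairs in $A_x\times A_y$, let $d_{xy}=d(P(x),P(y))$, and mark nothing.

This instance is $(\eps,d^2,\theta)$-super-regular for every $\theta>0$, for the following reasons.
\begin{itemize}
\item By~\eqref{eq:Z}, we have $|A_y|\ge d^2|P(y)|$.
\item The $H$-neighbours of $W_1$ are assigned to coarse parts, and by~\eqref{eq:W} there are at most $4\Delta\rho^2n/r$ of them. With~\eqref{eq:R}, at most $\eps|X_P|$ vertices of each class are restricted. So (R1) holds.
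\item Condition (R2) follows from~\eqref{eq:pairs}, since $\rho/d^4\le\eps$.
\item Suppose that $x\in X_P$ is unrestricted and has distance more than two from $R$. Then $A_y=A_y^0\sm B$ for all its neighbours $y$, so every $v\in V_P$ that fits $x$ is typical for $x$. Hence every $v\in V_P$ is typical for at least $(3/4-2\eps)|U_P|\ge|X_P|/2$ vertices.
\end{itemize}
As $X_0$ is independent in $H$, every embedding of this instance extends $\phi_0$ to an embedding of $H$ into $G$.

Now let a $\mu n$-bounded conflict system be given. A \emph{placement} of an edge $e$ of $H$ is a pattern on $e\sm X_0$ that, together with $\phi_0$, maps $e$ onto an edge of $G$. Let $\cP$ consist of the patterns that are unions of placements of two edges onto conflicting edges. Give a pattern $\psi$ the weight $n^{-|\psi|}$. We bound the total weight of the members of $\cP$ that involve a given vertex of $H$ or of $G$.

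The placements involving a given vertex have total weight at most $\Delta$, and the placements onto a given edge of $G$ have total weight at most $\Delta/n$. So unions of two placements with disjoint domains contribute at most $\Delta^2\mu$.

The other members of $\cP$ map a path $x'xx''$ of $H$ with $x\notin X_0$ onto a path formed by two conflicting edges. We count paths with an orientation. There are at most $\Delta^2n$ paths of length two in $H$, and each vertex lies in at most $3\Delta^2$ of them. There are at most $\mu n^3$ conflicting paths in $G$, and at most $\mu n^2$ of them have a given vertex in a given position. So the paths that avoid $X_0$ contribute at most $3\Delta^2\mu$.

By scattering, each remaining path has exactly one end in $X_0$, say $x'$. Its patterns have weight $n^{-2}$. Such a path has at most $\mu n^2$ conflicting images, and a conflicting path is the image of at most $\Delta^2$ such paths. So these paths also contribute at most $3\Delta^2\mu$.

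Thus $\cP$ is $\mu'$-sparse. Lemma~\ref{lem:blowup} gives a random conflict-free extension of $\phi_0$ in which every outcome has probability at most $(\mu'n)^{-(n-|X_0|)}$. Hence $\phi_0$ has at least $(\mu')^n(n-|X_0|)!$ conflict-free extensions.

Finally, a set of size $b$ has at least $b!/\tau^b$ type-preserving permutations. Varying the permutation of $B$, we obtain at least $(\mu'/2\tau)^n(n-|W_1|)!$ conflict-free embeddings for each permutation of $W_1$. Varying the latter as well, we obtain at least $(\mu'/4\tau^2)^nn!\ge\mu^nn!$ in total.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Equivalence of thresholds}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Take $F$ and $W$ from Theorem~\ref{thm:main}, and denote its constant by $2\mu$. Each of (a)$_\zeta$--(d)$_\zeta$ gives a copy of $H$ in $G-F$ that scatters $W$; for the last three, use the star colouring of $W$. Hence $G$ satisfies (d)$_{2\mu}$.

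This implies (d)$_\mu$ and (c)$_\mu$. For (b)$_\mu$, let adjacent edges of equal colour conflict. For (a)$_\mu$, let $uw$ and $u'w$ conflict whenever $u$ and $u'$ lie in the set to be scattered. Both systems are $2\mu n$-bounded.
\end{proof}

\subsection{Three Dirac-type theorems}

For a graph $H_0$ on $h$ vertices, let $\delta_{H_0}$ be the infimum of all $\delta$ such that minimum degree $\delta n$ forces an $H_0$-factor for all large $n$ divisible by $h$. Its value was determined by K\"uhn and Osthus~\cite{KO}.

\begin{theorem}\label{thm:apps}
Let $1/n\ll\mu,\beta\ll\xi,1/\Delta,1/h$. Let $G,H$ be graphs on $n$ vertices with $\Delta(H)\le\Delta$, and suppose that one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\chi(H)\le h$, the bandwidth of $H$ is at most $\beta n$, and $\delta(G)\ge(1-1/h+\xi)n$;
\item $\delta(G)\ge(1-1/(2\Delta)+\xi)n$;
\item $H$ is an $H_0$-factor for a graph $H_0$ on $h$ vertices, and $\delta(G)\ge(\delta_{H_0}+\xi)n$.
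\end{enumerate}
Then, for every $\mu n$-bounded conflict system on $G$, there are at least $\mu^nn!$ conflict-free embeddings of $H$ into $G$.
\end{theorem}

Part (i) strengthens the rainbow version~\cite{GJ} of the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}. Part (ii) is a conflict-free form of the theorem of Sauer and Spencer~\cite{SS}. Part (iii) contains both the graph case of~\cite{CKPY} and the theorem on compatible factors in~\cite{HLWY}.

\begin{proof}
Choose $\zeta$ with $\mu\ll\zeta\ll\xi,1/\Delta,1/h$. Take $F$ and $W$ from Theorem~\ref{thm:main}, and put $G'=G-F$. We need one copy of $H$ in $G'$ that scatters $W$.

(i) By~\cite[Theorem~1.2]{GJ}, every $\zeta n$-bounded colouring of a graph with minimum degree at least $(1-1/h+\xi/2)n$ has a rainbow copy of $H$. Apply this to $G'$ with the star colouring of $W$.

(ii) We use the swapping argument of~\cite{SS}. Greedily choose a set $X_0$ of $|W|$ vertices with pairwise distance at least three in $H$. Among the bijections $\phi\colon V(H)\to V(G)$ with $\phi(X_0)=W$, take one that maps the most edges to edges of $G'$. Suppose that some edge is not mapped to an edge, and let $x\notin X_0$ be one of its ends. Since
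\[
|W|+\Delta+1+2\Delta(n-\delta(G'))<n,
\]
there is $y\notin X_0\cup N_H(x)\cup\{x\}$ such that $\phi(N_H(x))\In N_{G'}(\phi(y))$ and $\phi(N_H(y))\In N_{G'}(\phi(x))$. Swapping the images of $x$ and $y$ improves $\phi$, a contradiction.

(iii) Treat the vertices $u\in W$ in turn. Take $u$ together with all unused vertices outside $W$, and discard fewer than $h$ of the latter to make the order divisible by $h$. The subgraph of $G'$ on these vertices has minimum degree at least $(\delta_{H_0}+\xi/2)n$, so it has an $H_0$-factor. Keep only the copy of $H_0$ through $u$. At the end, the unused vertices span an $H_0$-factor for the same reason. Every component of the resulting copy of $H$ has at most one vertex in $W$.
\end{proof}

\section{Concluding remarks}

We have reduced the existence of rainbow and conflict-free copies of bounded degree spanning graphs to an uncoloured embedding problem. We close with three comments on the limits of this reduction.

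\begin{itemize}
\item The set $W$ cannot be dropped from Theorem~\ref{thm:main}. Let $G$ have an independent set $I$ of size $\lfloor n/10\rfloor$ and two further vertices $u,u'$ whose neighbourhood is $I$, with all other pairs adjacent. Let $H$ consist of $(n-2)/3$ disjoint triangles and two leaves attached to the same vertex. By the Corr\'adi--Hajnal theorem, $H\In G-F$ whenever $\Delta(F)\le n/100$ and $n$ is large. But $u$ and $u'$ lie in no triangle, so they are the leaves in every copy. Hence the star colouring of $\{u,u'\}$, which is $2$-bounded, has no rainbow copy of $H$.

\item It was suggested in~\cite{CKPY} that rainbow and uncoloured minimum degree thresholds agree asymptotically. We do not prove this. By Corollary~\ref{cor:equiv}, it holds for a sequence of bounded degree graphs exactly when scattering small sets costs no extra minimum degree asymptotically. It would be interesting to find a criterion of this kind for hypergraphs, where exceptional sets of several sizes have to be taken into account.

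\item The constant $\mu$ in Theorem~\ref{thm:main} comes from the strong regularity lemma and is extremely small. Our results therefore say nothing about problems in which almost every colour has to be used, such as Ryser's conjecture on Latin squares.
\end{itemize}

\end{document}
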